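\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Short Proof of the Convexity and Concavity of the
Minimum-Relative-Entropy Envelopes for the DSBS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu (2021) established one convexity theorem and two concavity theorems for the
minimum-relative-entropy region of the doubly symmetric binary source. These
theorems remove time-sharing from the optimal exponents in strong small-set
expansion and in the strong Brascamp--Lieb inequalities. We derive all three
from a single $2\times2$ determinant. When the optimal coupling is parametrized
as an exponential tilt of the source, the sign of this determinant is read off
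from the concavity of $w\mapsto\artanh(\rho\tanh w)$ on $[0,\infty)$. The proof
uses only calculus and the basic properties of relative entropy.
\end{abstract}

\section{Introduction}

Fix $\rho\in(0,1)$, and write the doubly symmetric binary source (DSBS) $(X,Y)$
on the alphabet $\{\pm1\}$, so that its law is
\[
P(\xi,\eta)=\frac{1+\rho\xi\eta}{4},\qquad \xi,\eta\in\{\pm1\}.
\]
For $x,y\in[-1,1]$, let
\begin{align*}
d(x)&:=\frac{1+x}{2}\ln(1+x)+\frac{1-x}{2}\ln(1-x),\\
F(x,y)&:=\min\left\{D(Q\|P):\ \mathbb{E}_Q X=x,\ \mathbb{E}_Q Y=y\right\}.
\end{align*}
Here $D$ is the relative entropy, and $d(x)$ is the relative entropy of a sign
with mean $x$ with respect to a uniform sign. The triples $(d(x),d(y),F(x,y))$
form the \emph{minimum-relative-entropy region}. Put $I:=[0,\ln2]$, and let
$d^{-1}:I\to[0,1]$ be the inverse of $d$ on $[0,1]$. The region has the lower
envelope, upper envelope, and lower increasing envelope
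\begin{align*}
\varphi(s,t)&:=F\left(d^{-1}(s),d^{-1}(t)\right),\\
\psi(s,t)&:=F\left(d^{-1}(s),-d^{-1}(t)\right),\\
\widetilde\varphi(s,t)&:=\min_{s'\ge s,\,t'\ge t}\varphi(s',t'),
\end{align*}
where all variables range over $I$. For $q\ne0$, we also set\footnote{These are
the functions of \cite{yu2021convexity}, measured in nats. The probabilities
$a,b$ used there correspond to $x=1-2a$ and $y=1-2b$. Passing to bits divides
$s$, $t$, and all function values by $\ln2$. This turns $I$ into $[0,1]$ and
affects neither $q$ nor convexity.}
\[
\varphi_q(s):=\min_{t\in I}\left\{\varphi(s,t)-\frac tq\right\},\qquad
\psi_q(s):=\max_{t\in I}\left\{\psi(s,t)-\frac tq\right\}.
\]

Our purpose is to give a short proof of the following three theorems of Yu
\cite[Theorems 1--3]{yu2021convexity}.

\begin{thm}\label{thm:1}
The lower increasing envelope $\widetilde\varphi$ is a convex function on $I^2$.
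\end{thm}

\begin{thm}\label{thm:2}
The upper envelope $\psi$ is a concave function on $I^2$.
\end{thm}

\begin{thm}\label{thm:3}
The function $\varphi_q$ is concave on $I$ whenever $q<0$.
\end{thm}

Sections \ref{sec:1}--\ref{sec:3} deduce them from one property of the odd
function
\[
f(w):=\artanh(\rho\tanh w).
\]
Its derivative $f'(w)=\rho/\left(1+(1-\rho^2)\sinh^2w\right)$ lies in $(0,\rho]$
and is strictly decreasing in $|w|$. By the mean value theorem,
\begin{equation}\label{eq:key}
\frac{f(w)}{w}>f'(w)>0\qquad\text{for all }w\ne0.
\end{equation}
We shall see that, in terms of $(u,v)=\nabla F$, the Hessian determinants of
$\varphi$ and $\psi$ both equal a factor of known sign times
\[
\frac{f(u)}{u}\cdot\frac{f(v)}{v}-f'(u)f'(v),
\]
and this quantity is positive by \eqref{eq:key}.

The proof in \cite{yu2021convexity}, which is the only earlier proof of the
three theorems known to us, avoids Hessians and shows that each Lagrangian has a
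convex set of optimizers. It counts the roots of a transcendental equation,
following an idea of Nair and Wang \cite{nair2016evaluating}, and treats
boundary optimizers and several ranges of multipliers separately. It also relies
on two minimax arguments, Mrs.\ Gerber's lemma, the forward and reverse
hypercontractivity regions, and slope bounds from \cite{yu2021strong}. None of
these steps or results is needed here.

The tools that we do use are classical. That the optimal coupling is an
exponential tilt is a basic fact about information projections
\cite{csiszar1975}. The function $f$ is the belief-propagation map of the Ising
model, and its concavity is standard in the study of that model on trees; see,
e.g., \cite[Ch.~12]{georgii2011}. Both the tilt and, in multiplicative form, $f$
occur in the stationarity equations of \cite{yu2021convexity}. The second
derivatives of $F$ in the means are known from work on the Bethe free energy
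\cite[Theorem 6]{weller2014}, where Hessians have also been computed in message
coordinates \cite{watanabe2010}. What we add is the factorization of the Hessian
determinant in the entropy coordinates $(s,t)$, and the deduction of all three
theorems from it.

The same computation gives the monotonicity properties and the corollary that
accompany the theorems in \cite{yu2021convexity}; see Section \ref{sec:cor}.

\begin{cor}\label{cor:1}
The envelope $\psi$ is nondecreasing in each variable. If $q\ge1$, then
$\varphi_q$ is nondecreasing and convex. The functions $\varphi_q$ for $q<0$ and
$\psi_q$ for $0<q<1$ are nondecreasing and concave.
\end{cor}

Thus the convex and concave envelopes that describe the optimal exponents in
\cite{yu2021graphs,yu2021strong} can be dropped for the DSBS. This is the step
by which \cite{yu2021convexity} settled the conjecture of Ordentlich,
Polyanskiy, and Shayevitz \cite{ordentlich2020}, and also a conjecture of
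Polyanskiy recorded in \cite{kirshner2019}. (For the latter, an unpublished
proof by Polyanskiy is reported in \cite{kirshner2019}; we have not seen it.)
The monograph \cite{yutan2022} gives an account of these applications.

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

We begin with some facts shared by the three proofs. A law with means $(x,y)$
has the form $(1+x\xi+y\eta+c\xi\eta)/4$ with $|x+y|-1\le c\le1-|x-y|$. So $F$
is the minimum of a continuous function over an interval with continuously
varying endpoints, and is therefore continuous. It follows that
$\varphi,\psi,\widetilde\varphi,\varphi_q$ are continuous, and it is enough to
prove the theorems in the interior of $I^2$ or $I$. We also have
\begin{equation}\label{eq:dpi}
F(x,y)\ge\max\{d(x),d(y)\},\qquad F(x,\rho x)=F(\rho x,x)=d(x).
\end{equation}
The inequality is data processing, and the equalities follow by taking
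$Q=Q_XP_{Y|X}$ and using symmetry. In particular,
$\widetilde\varphi(s,t)\ge\max\{s,t\}$.

The next two lemmas describe the first and second derivatives. They are proved
at the end of this section. Throughout, we write
\[
A:=d'(x)=\artanh x,\qquad B:=d'(y)=\artanh y.
\]

\begin{lem}\label{lem:tilt}
For each $(x,y)\in(-1,1)^2$, the equations
\begin{equation}\label{eq:fields}
A=u+f(v),\qquad B=v+f(u)
\end{equation}
have a unique solution $(u,v)\in\mathbb{R}^2$. The signs of $u$ and $v$ are
those of $x-\rho y$ and $y-\rho x$, respectively. Moreover, $F$ is smooth on
$(-1,1)^2$ with $\nabla F=(u,v)$, and for all $(x',y')\in[-1,1]^2$,
\begin{equation}\label{eq:tangent}
F(x',y')\ge F(x,y)+u(x'-x)+v(y'-y).
\end{equation}
\end{lem}

\begin{lem}\label{lem:hessian}
Let $\Phi$ be $\varphi$ or $\psi$, and let $(s,t)$ be an interior point of
$I^2$. Put $x=d^{-1}(s)$, and put $y=d^{-1}(t)$ if $\Phi=\varphi$ and
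$y=-d^{-1}(t)$ if $\Phi=\psi$. With $(u,v)$ as in Lemma \ref{lem:tilt}, set
\[
\lambda:=\frac uA,\qquad \mu:=\frac vB,\qquad r:=f'(u)f'(v)\in(0,1).
\]
Then, at $(s,t)$:
\begin{enumerate}
\item $\nabla\Phi=(\lambda,\mu)$;
\item $\Phi_{ss}$ has the sign of $\frac1{1-r}-\lambda$, and $\Phi_{tt}$ has the
sign of $\frac1{1-r}-\mu$;
\item $\det\nabla^2\Phi$ and $(1-\lambda)(1-\mu)-r\lambda\mu$ both have the sign
of $\lambda\mu$.
\end{enumerate}
\end{lem}

To prove Theorem \ref{thm:1}, let $U$ be the open set of interior points of
$I^2$ at which $\widetilde\varphi(s,t)>\max\{s,t\}$. Take $(s,t)\in U$, and let
$x=d^{-1}(s)$, $y=d^{-1}(t)$. If $y\le\rho x$, then
$\widetilde\varphi(s,t)\le F(x,\rho x)=s$, which is excluded. Hence $y>\rho x$,
and likewise $x>\rho y$; that is, $u,v>0$. Now \eqref{eq:tangent} gives
$\widetilde\varphi(s,t)=\varphi(s,t)$, and \eqref{eq:fields} gives
$\lambda,\mu\in(0,1)$. By Lemma \ref{lem:hessian}, $\varphi_{ss}>0$ and
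$\det\nabla^2\varphi>0$. So $\widetilde\varphi$ is smooth on $U$, with a
positive definite Hessian.

Take any segment in the interior of $I^2$, and let $\ell$ be the affine function
on it that agrees with $\widetilde\varphi$ at the endpoints. The convex function
$\max\{s,t\}$ is at most $\ell$ at the endpoints, and hence on the whole
segment. A positive maximum of $\widetilde\varphi-\ell$ would therefore be
attained at a point of $U$ other than an endpoint. This is impossible, because
the second derivative along the segment is positive there. Hence
$\widetilde\varphi\le\ell$, and Theorem \ref{thm:1} follows.

\subsection{Proof of Lemma \ref{lem:tilt}}

Eliminating $v$ from \eqref{eq:fields} leaves the equation
\[
u+f(B-f(u))=A.
\]
The left side has derivative at least $1-\rho^2$ in $u$. So there is a unique
solution, and it is smooth in $(x,y)$ by the implicit function theorem. At $u=0$
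the left side equals $\artanh(\rho y)$, so the solution has the sign of
$x-\rho y$. The statement for $v$ is symmetric.

Let $Q^*(\xi,\eta):=P(\xi,\eta)e^{u\xi+v\eta}/Z$, where $Z=Z(u,v)$ is the
normalizing constant. Summing over $\eta$ gives
\[
Q_X^*(\xi)\ \propto\ e^{u\xi}(1+\xi\rho\tanh v)\ \propto\ e^{(u+f(v))\xi}
=e^{A\xi}.
\]
Thus $\mathbb{E}_{Q^*}X=\tanh A=x$, and similarly $\mathbb{E}_{Q^*}Y=y$. Every
law $Q$ with means $(x',y')$ satisfies
\[
D(Q\|P)=D(Q\|Q^*)+ux'+vy'-\ln Z\ \ge\ ux'+vy'-\ln Z,
\]
with equality for $Q=Q^*$. Hence $F(x,y)=ux+vy-\ln Z$, which is smooth in
$(x,y)$, and \eqref{eq:tangent} holds. Finally, \eqref{eq:tangent} forces
$\nabla F=(u,v)$.

\subsection{Proof of Lemma \ref{lem:hessian}}

Near the point in question, $A,B\ne0$ and $F(x,y)=\Phi(d(x),d(y))$.
Differentiating this identity once gives $(u,v)=(A\Phi_s,B\Phi_t)$, which is
statement 1). Differentiating it twice gives
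\begin{align*}
\diag(A,B)\,\nabla^2\Phi\,\diag(A,B)
&=\nabla^2F-\diag\left(\lambda d''(x),\mu d''(y)\right)\\
&=M\diag\left(d''(x),d''(y)\right),
\end{align*}
where, by inverting the Jacobian matrix of \eqref{eq:fields},
\[
M:=\frac{\partial(u,v)}{\partial(A,B)}-\diag(\lambda,\mu)
=\frac1{1-r}\begin{bmatrix}1&-f'(v)\\-f'(u)&1\end{bmatrix}
-\begin{bmatrix}\lambda&0\\0&\mu\end{bmatrix}.
\]
Since $d''>0$, the diagonal entries and the determinant of $\nabla^2\Phi$ have
the same signs as those of $M$. This proves statement 2). By \eqref{eq:fields},
$1-\lambda=f(v)/A$ and $1-\mu=f(u)/B$, so
\[
(1-r)\det M=(1-\lambda)(1-\mu)-r\lambda\mu
=\frac{f(u)f(v)-uv\,f'(u)f'(v)}{AB}.
\]
If $uv=0$, this vanishes, as does $\lambda\mu$. Otherwise it equals
\[
\lambda\mu\left(\frac{f(u)}u\cdot\frac{f(v)}v-f'(u)f'(v)\right),
\]
and the factor in parentheses is positive by \eqref{eq:key}. This proves
statement 3).

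\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

Apply Lemma \ref{lem:hessian} with $\Phi=\psi$. Here $x>0>y$, so $u>0>v$ by
Lemma \ref{lem:tilt}. Then \eqref{eq:fields} gives $0<A<u$ and $v<B<0$, whence
$\lambda,\mu>1$. By statement 3), $\det\nabla^2\psi>0$ and
\[
r<\left(1-\frac1\lambda\right)\left(1-\frac1\mu\right)<1-\frac1\lambda.
\]
Thus $\lambda>\frac1{1-r}$, and statement 2) gives $\psi_{ss}<0$. So
$\nabla^2\psi$ is negative definite throughout the interior of $I^2$, which
proves Theorem \ref{thm:2}.

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}

Let $q<0$, let $s$ be an interior point of $I$, and put $x=d^{-1}(s)$. Then
$\varphi_q(s)$ is the minimum over $[0,1]$ of
\[
y\mapsto F(x,y)-\frac{d(y)}q.
\]
This function is strictly convex, since $F$ is convex by \eqref{eq:tangent}. Its
derivative $v-B/q$ is negative at $y=0$, where $v<0=B$, and positive at
$y=\rho x$, where $v=0<B$. So it has exactly one stationary point, which is its
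minimizer and lies in $(0,\rho x)$. In other words, the minimum defining
$\varphi_q(s)$ is attained at the unique interior solution $t=t(s)$ of
$\partial_t\varphi(s,t)=1/q$.

At $(s,t(s))$ we have $\mu=1/q<0$, and $\lambda>0$ because $x>\rho y$. Lemma
\ref{lem:hessian} gives $\varphi_{tt}>0$ and $\det\nabla^2\varphi<0$. By the
implicit function theorem, $t(s)$ is smooth with derivative
$-\varphi_{st}/\varphi_{tt}$. Therefore
\[
\varphi_q'(s)=\lambda>0,\qquad
\varphi_q''(s)=\varphi_{ss}-\frac{\varphi_{st}^2}{\varphi_{tt}}
=\frac{\det\nabla^2\varphi}{\varphi_{tt}}<0,
\]
which proves Theorem \ref{thm:3}.

\section{Proof of Corollary \ref{cor:1}}\label{sec:cor}

Sections \ref{sec:2} and \ref{sec:3} show that $\psi$, and $\varphi_q$ for
$q<0$, are concave and have positive first derivatives in the interior.
Maximizing the jointly concave function $\psi(s,t)-t/q$ over $t$ preserves
concavity and monotonicity in $s$, which gives the claim for $\psi_q$.

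For $q\ge1$, the claim follows in the same way from Theorem \ref{thm:1} once we
show that
\[
\varphi_q(s)=\min_{t\in I}\left\{\widetilde\varphi(s,t)-\frac tq\right\}.
\]
Since $\widetilde\varphi\le\varphi$, by continuity it suffices to check that
$\varphi_q(s)\le\widetilde\varphi(s,t)-t/q$ at interior points. Let
$x=d^{-1}(s)$ and $y=d^{-1}(t)$. If $y>\rho x$ and $x>\rho y$, then
$\widetilde\varphi(s,t)=\varphi(s,t)$ by \eqref{eq:tangent}, and we are done.
Otherwise, \eqref{eq:dpi} gives
\begin{align*}
\varphi_q(s)&\le F(x,\rho x)-\frac{d(\rho x)}q\le s-\frac tq
&&\text{if }y\le\rho x,\\
\varphi_q(s)&\le F(x,x/\rho)-\frac{d(x/\rho)}q
=\left(1-\frac1q\right)d(x/\rho)\le t-\frac tq
&&\text{if }x\le\rho y.
\end{align*}
Both bounds are at most $\widetilde\varphi(s,t)-t/q$, as required.

\end{document}
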